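\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[all]{xy}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{Conjugacy of arbitrary quasi-free actions on Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L35, 46L55, 46L80, 22C05}

\begin{abstract}
All quasi-free actions of a compact group on $\cO_n$, $2\leq n<\infty$, are classified up to conjugacy, with no assumption on the underlying representations. The answer involves the units in the representation ring of a canonical quotient group, and the unit belonging to a conjugacy is a Fredholm index.
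\end{abstract}
\maketitle
\thispagestyle{empty}

Let $V$ be a unitary representation of a compact group $G$, of finite dimension $n\geq 2$. Write $\cO(V)\cong\cO_n$ for the Cuntz algebra generated by elements $s(v)$, linear in $v\in V$, such that $s(v)^*s(w)=\langle v,w\rangle 1$ and $\sum_i s(e_i)s(e_i)^*=1$ for an orthonormal basis $(e_i)$. It carries the \emph{quasi-free} action $\alpha^V_g(s(v))=s(gv)$.
Gabe \cite{Gabe} considered faithful representations $V$ and $W$ whose full Fock spaces $\cF(V)=\bigoplus_{k\geq0}V^{\otimes k}$ and $\cF(W)$ contain every irreducible representation, as is automatic for finite $G$. He proved that $\alpha^V$ and $\alpha^W$ are then conjugate exactly when $1-[V]$ and $1-[W]$ differ by a unit of the representation ring $R(G)$. He also asked whether the unit can be obtained from the conjugacy.

By Izumi \cite{Izumi}, the Fock space hypothesis makes the actions isometrically shift-absorbing, so that the classification of Gabe and Szab\'o \cite{GS} applies to them. Mukohara and Suzuki \cite{MS} have since answered Izumi's question on the converse affirmatively, so the remaining actions lie outside the scope of \cite{GS}. Among these are circle actions with positive weights, where the AF methods of Bratteli and Kishimoto \cite{BK} are available, but in general the fixed-point algebra is neither simple nor AF. The theorem below classifies all quasi-free actions on $\cO_n$, and answers Gabe's question.

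Call an irreducible subrepresentation $\sigma$ of $V$ \emph{recurrent} if $\sigma\otimes\cF(V)$ has a non-zero invariant vector, and \emph{transient} otherwise. Then $V=V_0\oplus V_+$, where $V_0$ is the sum of the recurrent subrepresentations and $V_+$ is the sum of the transient ones. Let $N_V$ be the kernel of $V_0$, so that $N_V=G$ if $V_0=0$. We regard $R(G/N_V)$ as a subring of $R(G)$, and identify virtual representations with their characters. Under Gabe's hypotheses $V_0=V$ and $N_V$ is trivial, and case (2) below is his criterion.

\begin{theorem*}
Let $G$ be a compact group, and let $V$ and $W$ be unitary representations of $G$ of the same finite dimension $n\geq2$. Then $\alpha^V$ and $\alpha^W$ are conjugate if and only if
\begin{enumerate}
\item $V\cong W$; or
\item $\dim V_0\geq2$, $N_V=N_W$, and $1-[V]=u(1-[W])$ for some $u\in R(G/N_V)^\times$.
\end{enumerate}
Moreover, every equivariant isomorphism $\beta\colon\cO(V)\to\cO(W)$ has a Fredholm index $\ind\beta\in R(G/N_V)^\times$, which satisfies $1-[V]=(\ind\beta)(1-[W])$. The index is $1$ if $\dim V_0\leq1$, and in case \textup{(2)} every such $u$ is the index of some $\beta$.
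\end{theorem*}

\begin{proof}
Replacing $G$ by its image in $\mathcal U(V)\times\mathcal U(W)$, we assume that $G$ is a Lie group. We use two known results, which hold for any compact Lie group and any representations of finite dimension at least $2$.

\smallskip
(A) Let $\cT(V)\subseteq\mathcal B(\cF(V))$ be the Cuntz--Toeplitz algebra, an extension of $\cO(V)$ by $\cK(\cF(V))$. The unital inclusion $\mathbb C\to\cT(V)$ is a $KK^G$-equivalence, and there is an exact triangle
\[
\Sigma\cO(V)\xrightarrow{\ \delta_V\ }\mathbb C\xrightarrow{\,1-[V]\,}\mathbb C\xrightarrow{\ \iota_V\ }\cO(V)
\]
in $KK^G$. Here $\iota_V$ is the class of the unital inclusion, and $\delta_V$ is the class of the extension, with $\cK(\cF(V))$ identified with $\mathbb C$ by Morita equivalence. This is due to Pimsner \cite[Section 4]{Pimsner}; see also \cite[Section 8]{GI} and \cite{Gabe}.

\smallskip
(B) Suppose that $\cF(V)$ and $\cF(W)$ contain every irreducible representation. Then the two actions are isometrically shift-absorbing \cite[Example 7.1]{Izumi}. Hence every invertible $x\in KK^G(\cO(V),\cO(W))$ with $x\circ\iota_V=\iota_W$ is the class of an equivariant isomorphism \cite[Corollary 6.4]{GS}.

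\step{Step 1: The recurrent part.}
By a \emph{central circle} we mean a continuous, possibly trivial, homomorphism from $\mathbb T$ to the centre of $G$. It splits every representation into invariant weight spaces indexed by $\mathbb Z$. We claim the following.
\begin{itemize}
\item[(i)] Every irreducible representation of $G/N_V$ occurs in $\cF(V_0)$, and $V_0$ is the space of $N_V$-fixed vectors in $V$.
\item[(ii)] A central circle with no negative weights on $V$ acts trivially on $V_0$. Some such circle has strictly positive weights on $V_+$.
\end{itemize}

If $\sigma\subseteq V$ is recurrent, there are irreducible $\sigma_1,\dots,\sigma_k\subseteq V$ such that $\sigma\otimes\sigma_1\otimes\dots\otimes\sigma_k$ has a non-zero invariant vector. This gives the first assertion in (ii). It also shows that each $\sigma_j$ is recurrent, so $\bar\sigma$ occurs in $\cF(V_0)$. The matrix coefficients of the irreducible constituents of $\cF(V_0)$ therefore span a self-adjoint unital subalgebra of $C(G/N_V)$ which separates points. By Stone--Weierstrass and Schur orthogonality, every irreducible representation of $G/N_V$ occurs in $\cF(V_0)$. In particular, an irreducible subrepresentation of $V$ which is trivial on $N_V$ is recurrent. This proves (i).

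Let $Z$ be the identity component of the centre of $G$. A character $\chi\colon G\to\mathbb T$ which is trivial on $Z$ has finite order. Indeed, an invariant inner product represents $-i\,d\chi$ by an $\Ad G$-fixed vector $Y$. This vector lies in the Lie algebra of $Z$, so $d\chi(Y)=0$. Hence $d\chi=0$, and $\chi$ factors through the finite component group.

Now let $\sigma_1,\dots,\sigma_r$ be the irreducible constituents of $V$, with dimensions $d_j$ and central characters $\omega_j$ in the lattice $\widehat Z$. Suppose that $\sum_jm_j\omega_j=0$ for integers $m_j\geq0$. After scaling we may assume that $d_j$ divides $m_j$. The character $\prod_j(\det\sigma_j)^{m_j/d_j}$ is trivial on $Z$, so after scaling again it is trivial. It is contained in $\bigotimes_j\sigma_j^{\otimes m_j}$, and thus $\sigma_j$ is recurrent whenever $m_j>0$. So if $\sigma_i$ is transient, then $-\omega_i$ is not in the rational cone generated by $\omega_1,\dots,\omega_r$. By Farkas' lemma there is a homomorphism $\mathbb T\to Z$ pairing non-negatively with every $\omega_j$ and positively with $\omega_i$. The pointwise product of these homomorphisms, over all transient $\sigma_i$, proves (ii).

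\step{Step 2: The index.}
In this step $V$ and $W$ are arbitrary representations of finite dimension at least $2$. For a separable unitary $G$-module $H$, let $\mathcal Q(H)$ be the algebra of $G$-continuous operators on $H$ modulo the compact operators. An \emph{extension} of $\cO(V)$ on $H$ will mean a unital equivariant $*$-homomorphism $\tau\colon\cO(V)\to\mathcal Q(H)$. It is \emph{split} if it lifts to a unital covariant representation on $H$, where we allow $H=0$. We write $\tau\cong\tau'$ if an equivariant unitary between the Hilbert spaces carries $\tau$ to $\tau'$. Let $\tau_V$ be the extension on $\cF(V)$ given by the creation operators. For a finite-dimensional representation $E$, let $\tau_V^E=\tau_V\otimes1_E$ on $\cF(V)\otimes E$.

By averaging, the map $v\mapsto\tau(s(v))$ lifts to an equivariant linear map $v\mapsto A(v)\in\mathcal B(H)$. We call the equivariant operator
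\[
A\colon V\otimes H\to H,\qquad v\otimes\xi\mapsto A(v)\xi,
\]
a \emph{row} for $\tau$. The Cuntz relations say that $A$ is unitary modulo compacts. Put
\[
\ind\tau=[\ker A^*]-[\ker A]\in R(G).
\]
Two rows for $\tau$ differ by a compact operator, so they have the same ordinary index on each isotypic component. Hence $\ind\tau$ is well defined. It is additive, it vanishes on split extensions, and $\ind\tau_V^E=[E]$. For trivial $G$ this is the index used to compute $\operatorname{Ext}(\cO_n)$ in \cite{PP,PS}. We claim that
\begin{equation}\label{wold}
\ind\tau=[E]\quad\Longrightarrow\quad\tau\cong\tau_V^E\oplus\rho\ \text{ for some split extension }\rho.
\end{equation}
By polar decomposition we may take $A$ to be a partial isometry. Since $\ker A^*\cong\ker A\oplus E$, we may add an equivariant finite rank partial isometry to $A$ to make it an isometry with $\ker A^*\cong E$. The operators $A_i=A(e_i)$ are then isometries with orthogonal ranges, and we use their Wold decomposition \cite{Popescu}. The subspaces $A_\mu(\ker A^*)$, for words $\mu$, are mutually orthogonal. Their sum is a $G$-invariant reducing subspace, isomorphic to $\cF(V)\otimes E$, on which the $A_i$ act as creation operators. On its complement $\sum_iA_iA_i^*=1$. This proves \eqref{wold}.

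For a unital equivariant $*$-homomorphism $\beta\colon\cO(V)\to\cO(W)$, define
\[
\ind\beta=\ind(\tau_W\circ\beta).
\]
Then $\ind(\tau_W^E\circ\beta)=[E]\ind\beta$. We claim that
\begin{align}
\ind(\beta\circ\gamma)&=\ind\beta\cdot\ind\gamma,\label{mult}\\
\delta_W\circ\Sigma[\beta]&=(\ind\beta)\,\delta_V,\label{class}\\
1-[V]&=(\ind\beta)(1-[W]),\label{euler}
\end{align}
where $\gamma\colon\cO(V')\to\cO(V)$ is another such homomorphism. Write $\ind\beta=[E]-[E']$. By \eqref{wold},
\[
(\tau_W\circ\beta)\oplus\tau_V^{E'}\cong\tau_V^E\oplus\rho
\]
with $\rho$ split. Composing with $\gamma$ and taking indices gives \eqref{mult}. All four extensions are equivariantly semisplit, and taking their classes in $KK^G$ gives \eqref{class}.

For \eqref{euler}, take a row $A$ for $\tau_W\circ\beta$ which is a partial isometry. Its entries lie in $\cT(W)$. So if $p$ is the vacuum projection, then in $K_0^G(\cT(W))$ we have
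\[
(1-[V])[1]=[1-AA^*]-[1-A^*A]=(\ind\beta)[p].
\]
The identity map of $\cO(W)$ gives $[p]=(1-[W])[1]$. By (A), $[1]$ generates $K_0^G(\cT(W))$ freely over $R(G)$, and \eqref{euler} follows.

\step{Step 3: Necessity.}
Return to the representations in the theorem, and let $\beta\colon\cO(V)\to\cO(W)$ be an equivariant isomorphism. Let $A$ be a row for $\tau_W\circ\beta$, and put $u=\ind\beta$. By \eqref{mult}, $u$ is invertible with inverse $\ind\beta^{-1}$. By \eqref{euler}, $1-[V]=u(1-[W])$, and so $\dim u=1$.

We first show that a central circle with no negative weights on $W$ has none on $V$. Let $F_m\subseteq\cF(W)$ be the weight spaces, so that $F_m=0$ for $m<0$. Suppose that $v\in V$ is a unit vector of weight $-k<0$. Then $a=A(v)$ maps $F_m$ into $F_{m-k}$, and $\ker a$ is finite-dimensional because $a^*a-1$ is compact. If $0$ is a weight of $W$, then $F_0\subseteq\ker a$ is infinite-dimensional, a contradiction. Otherwise every $F_m$ is finite-dimensional. Since $a$ maps $\bigoplus_{j\leq m}F_j$ into $\bigoplus_{j\leq m-k}F_j$, we get $\dim F_m\leq\dim\ker a$ for all $m$. But two orthogonal vectors in $W$ of weights $b$ and $c$ give $\dim F_{l(b+c)}\geq\binom{2l}{l}$ for all $l$, again a contradiction.

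The same holds with $V$ and $W$ interchanged. Let $\lambda$ be the product of the circles given by (ii) for $V$ and for $W$. Then $\lambda$ acts trivially on $V_0$ and $W_0$, and has strictly positive weights on $V_+$ and $W_+$. Grade $R(G)$ by the weights of $\lambda$. The source and target of $A$ have no negative weights, so $u$ has no components of negative degree. The same is true of $u^{-1}$. For each $g\in G$, the functions $z\mapsto u(g\lambda(z))$ and $z\mapsto u^{-1}(g\lambda(z))$ are thus polynomials with product $1$, and so they are constant. Hence $u$ is homogeneous of degree zero. That is,
\begin{equation}\label{zero}
u=[\ker A_0^*]-[\ker A_0],\qquad A_0\colon V_0\otimes\cF(W_0)\to\cF(W_0),
\end{equation}
where $A_0$ is the weight zero part of $A$. The degree zero part of \eqref{euler} reads $1-[V_0]=u(1-[W_0])$, so $\dim V_0=\dim W_0$.

If $V_0=0$, this gives $u=1$ and $V\cong W$. Suppose that $V_0\neq0$. Then $\cF(W_0)$ is infinite-dimensional, and $N_W$ acts trivially on it. If $V'\subseteq V_0$ is the orthogonal complement of the $N_W$-fixed vectors, then $A_0$ annihilates $V'\otimes\cF(W_0)$. As $A_0$ is Fredholm, $V'=0$. Thus $N_W\subseteq N_V$, and by symmetry $N_V=N_W$. Now \eqref{zero}, applied to $\beta$ and $\beta^{-1}$, shows that $u\in R(G/N_V)^\times$. So (2) holds if $\dim V_0\geq2$.

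Finally, suppose that $V_0=\chi$ and $W_0=\chi'$ are one-dimensional. The determinant extends to $R(G)$ and satisfies $\det(xy)=(\det x)^{\dim y}(\det y)^{\dim x}$. Applying it to $1-\chi=u(1-\chi')$ gives $\chi=\chi'$. Hence $(u-1)(1-\chi)=0$, so $u(g)=1$ for $g\notin\ker\chi=N_V$. For $g\in N_V$ we have $u(g)=\dim u=1$. Thus $u=1$ and $V\cong W$.

\step{Step 4: Matching the recurrent parts.}
Condition (1) clearly implies conjugacy. Assume (2) from now on, and put $N=N_V=N_W$. Taking $N$-fixed parts and using (i), we get
\[
1-[V_0]=u(1-[W_0]),\qquad[V_+]=u[W_+].
\]
Since $\dim u=1$, we have $\dim W_0=\dim V_0\geq2$ and $\dim W_+=\dim V_+$. We construct an equivariant isomorphism $\beta_0\colon\cO(V_0)\to\cO(W_0)$ of index $u$. The construction is that of \cite{Gabe}, and what we add is the computation of the index.

In $KK^{G/N}$, the commuting middle square below extends to a morphism of the triangles in (A):
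\[
\xymatrix@C=3.4em{
\Sigma\cO(V_0)\ar[r]^-{\delta_{V_0}}\ar@{.>}[d]^{\Sigma x}&\mathbb C\ar[r]^{1-[V_0]}\ar[d]^u&\mathbb C\ar[r]^-{\iota_{V_0}}\ar@{=}[d]&\cO(V_0)\ar@{.>}[d]^x\\
\Sigma\cO(W_0)\ar[r]^-{\delta_{W_0}}&\mathbb C\ar[r]^{1-[W_0]}&\mathbb C\ar[r]^-{\iota_{W_0}}&\cO(W_0).
}
\]
By the five lemma, $x$ is invertible. By (i) and (B), it is the class of an equivariant isomorphism $\beta_0$. Put $y=\ind\beta_0-u$. By \eqref{euler} we have $y(1-[W_0])=0$. By \eqref{class} and the left square we have $y\,\delta_{V_0}=0$. Exactness of the top row then makes $y$ a multiple of $1-[V_0]$, and hence of $1-[W_0]$. Therefore $y^2=0$. Since $R(G/N)$ is a ring of functions, $y=0$.

If $V_+=0$ we are done, so assume that $V_+\neq0$.

\step{Step 5: Implementing $\beta_0$ by a unitary.}
Put $H_V=\cF(V_0)\otimes V_+$ and $H_W=\cF(W_0)\otimes W_+$. These spaces carry the extensions $\sigma_V=\tau_{V_0}^{V_+}$ and $\sigma_W=\tau_{W_0}^{W_+}$. We claim that
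\begin{equation}\label{spatial}
\sigma_W\circ\beta_0\cong\sigma_V.
\end{equation}
The left side has index $u[W_+]=[V_+]$. By \eqref{wold}, $\sigma_W\circ\beta_0\cong\sigma_V\oplus\rho$, where $\rho$ is a split extension on an invariant subspace $H'\subseteq H_W$. It suffices to show that $\sigma_V\oplus\rho\cong\sigma_V$, and we may assume that $H'\neq0$. This is an equivariant instance of Voiculescu's theorem \cite{Voiculescu}. We prove it directly, following the pattern of Arveson's proof \cite{Arveson}.

Call $V_0^{\otimes k}\otimes V_+$ the $k$th \emph{level} of $H_V$. Since $[W_+]=u^{-1}[V_+]$, each irreducible constituent of $H_W$ occurs in $\pi\otimes V_+$ for some irreducible representation $\pi$ of $G/N$. By (i), it occurs in some level of $H_V$. Some positive tensor power of $V_0$ contains the trivial representation, so it occurs in infinitely many levels.

Fix an orthonormal basis $(e_i)$ of $V_0$, and let $T_i$ be the corresponding creation operators on $H_V$. Let $L=H'\otimes\ell^2$, and let $R_i\in\mathcal B(L)$ be the images of the $s(e_i)$ under the infinite multiple of a covariant representation lifting $\rho$. Decompose $L=\bigoplus_{j\geq1}L_j$ into irreducible $G$-modules. For all $m,j\geq1$ choose recursively a level $k(m,j)$ containing a copy of $L_j$, in such a way that the intervals
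\[
[\,k(m,j),\ k(m,j)+4^m+1\,]
\]
are pairwise disjoint. Let $J_m\colon L\to H_V$ be an equivariant isometry mapping each $L_j$ into level $k(m,j)$, and put
\[
X_{m,l}=\sum_{|\mu|=l}T_\mu J_mR_\mu^*\qquad(1\leq l\leq4^m+1).
\]
This operator is the composition of the unitary $L\cong V_0^{\otimes l}\otimes L$ defined by the $R_\mu$, the map $1\otimes J_m$, and the inclusion $V_0^{\otimes l}\otimes H_V\subseteq H_V$. So it is an equivariant isometry with range in the levels $k(m,j)+l$, $j\geq1$. In particular, the $X_{m,l}$ have mutually orthogonal ranges. Also $T_iX_{m,l}=X_{m,l+1}R_i$. Hence the operators $X_m=2^{-m}\sum_{l=1}^{4^m}X_{m,l}$ are equivariant isometries with mutually orthogonal ranges, and
\[
\|T_iX_m-X_mR_i\|=2^{-m}\|(X_{m,4^m+1}-X_{m,1})R_i\|\leq2^{1-m}.
\]

The algebra $\cK(L)$ has an approximate unit of invariant finite rank projections. Its convex hull contains an increasing approximate unit $(h_m)_{m\geq1}$ which asymptotically commutes with the $R_i$, see \cite{Arveson}. Put $h_0=0$ and $f_m=(h_m-h_{m-1})^{1/2}$. After passing to a subsequence of $(h_m)$, we may assume that $\|[R_i,f_m]\|\leq2^{-m}$ for all $i$ and $m$. Since $\sum_mf_m^2=1$ strongly, $X=\sum_mX_mf_m$ is an equivariant isometry $L\to H_V$. The operator
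\[
T_iX-XR_i=\sum_m\big((T_iX_m-X_mR_i)f_m+X_m[R_i,f_m]\big)
\]
is a norm convergent sum of finite rank operators, so it is compact. Modulo compacts we then also have
\[
T_i^*X=\sum_jT_i^*XR_jR_j^*\equiv\sum_jT_i^*T_jXR_j^*=XR_i^*.
\]
Thus $XX^*$ commutes with the range of $\sigma_V$, and $\sigma_V\cong\sigma'\oplus\rho^\infty$. Here $\rho^\infty$ is the split extension defined by the $R_i$, and $\sigma'$ is an extension on $\ker X^*$. Since $\rho^\infty\oplus\rho\cong\rho^\infty$, we obtain $\sigma_V\oplus\rho\cong\sigma_V$, which proves \eqref{spatial}.

\step{Step 6: Adjoining the transient generators.}
Write $s_i=s(e_i)$ for the chosen basis of $V_0$. Since $s(V_0)^*s(V_+)=0$, the map
\[
e_{i_1}\otimes\dots\otimes e_{i_k}\otimes v\mapsto s_{i_1}\cdots s_{i_k}s(v)\qquad(k\geq0,\ v\in V_+)
\]
identifies $H_V$ equivariantly with a subspace of $\cO(V)$ on which $\xi^*\eta=\langle\xi,\eta\rangle1$. Let $K_V\cong\cK(H_V)$ be the closed span of $H_VH_V^*$. Let $D_V\subseteq\cO(V)$ be the $C^*$-algebra generated by $K_V$ and the $s_i$; it contains $K_V$ as an ideal.

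Left multiplication is a representation of $D_V$ on $H_V$ which sends $s_i$ to $T_i$ and maps $K_V$ isomorphically onto $\cK(H_V)$. Since $1-\sum_is_is_i^*\in K_V$, the quotient $D_V/K_V$ is the simple algebra $\cO(V_0)$, so this representation is faithful. It identifies $D_V$ with the preimage of $\sigma_V(\cO(V_0))$ in $\mathcal B(H_V)$. Define $K_W\subseteq D_W\subseteq\cO(W)$ in the same way.

Let $U\colon H_V\to H_W$ be an equivariant unitary implementing \eqref{spatial}. As $\beta_0$ is surjective, $\Ad U$ restricts to an equivariant isomorphism $\theta\colon D_V\to D_W$, which induces $\beta_0$ on the quotients. For $d\in D_V$ and $\xi,\eta\in H_V$, the following identities hold in $\cO(W)$:
\begin{equation}\label{relations}
\theta(d)\,U\xi=U(d\xi),\qquad(U\xi)^*(U\eta)=\xi^*\eta,\qquad(U\xi)(U\eta)^*=\theta(\xi\eta^*).
\end{equation}
Let $(v_j)$ be an orthonormal basis of $V_+$, and put $t_j=s(v_j)\in H_V$. By \eqref{relations}, the elements $\theta(s_i)$ and $Ut_j$ are isometries, and
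\[
\sum_i\theta(s_i)\theta(s_i)^*+\sum_j(Ut_j)(Ut_j)^*=\theta\Big(\sum_is_is_i^*+\sum_jt_jt_j^*\Big)=1.
\]
So there is a unital $*$-homomorphism $\beta\colon\cO(V)\to\cO(W)$ with $\beta(s_i)=\theta(s_i)$ and $\beta(t_j)=Ut_j$. It is equivariant because $\theta$ and $U$ are, and injective because $\cO(V)$ is simple. By \eqref{relations}, $\beta$ agrees with $U$ on $H_V$, hence with $\theta$ on $K_V$, and hence with $\theta$ on $D_V$. Its range therefore contains $D_W\supseteq s(W_0)$ and $H_W\supseteq s(W_+)$. Thus $\beta$ is a conjugacy.

It remains to compute its index. Compression from $\cF(W)$ to $\cF(W_0)$ induces a linear map $\cO(W)\to\mathcal Q(\cF(W_0))$. This map vanishes on $K_W$, and on $D_W$ it is the quotient map $D_W\to\cO(W_0)$ followed by $\tau_{W_0}$. Consequently the operator $A_0$ in \eqref{zero} is a row for $\tau_{W_0}\circ\beta_0$, and $\ind\beta=\ind\beta_0=u$.
\end{proof}

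The restriction on the unit in (2) cannot be omitted. Let $t$ be the identity character of $\mathbb T$, and take $V=1\oplus1\oplus t$ and $W=1\oplus1\oplus t^{-1}$. These representations are faithful, $\dim V_0=2$, $N_V=N_W=\mathbb T$, and $1-[V]=t(1-[W])$. Nevertheless the two actions on $\cO_3$ are not conjugate, since the only units of $R(\mathbb T/\mathbb T)$ are $\pm1$.

On the other hand, case (2) gives conjugacies which are not covered by \cite{Gabe}. If $x,y$ are the coordinate characters of $\mathbb T^2$, then
\[
V=1\oplus x^2\oplus x^{-1}\oplus xy\qquad\text{and}\qquad W=1\oplus x\oplus x^{-2}\oplus y
\]
satisfy (2) with $N_V=N_W=\ker x$ and $u=x$. They therefore induce conjugate actions on $\cO_4$, although $y^{-1}$ occurs in neither Fock space.

For connected $G$ the criterion is explicit. A unit of $R(G/N_V)$ of dimension $1$ restricts to a Weyl-invariant character of a maximal torus, so it is a character $\chi$ of $G/N_V$. If $\chi\neq1$, the equation $1-[V]=\chi(1-[W])$ says that $W\cong1\oplus W'$ and $V\cong1\oplus(\chi\otimes W')$ for some representation $W'$.

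Since faithfulness is not assumed, the theorem also decides conjugacy for quasi-free actions of an arbitrary group $\Gamma$. Given homomorphisms $\pi_1,\pi_2\colon\Gamma\to\mathcal U(n)$, let $G$ be the closure of $(\pi_1,\pi_2)(\Gamma)$ in $\mathcal U(n)\times\mathcal U(n)$. By continuity, an automorphism of $\cO_n$ intertwines the two $\Gamma$-actions exactly when it intertwines the two $G$-actions. In particular, this classifies all quasi-free automorphisms and all quasi-free flows on $\cO_n$ up to conjugacy. Cocycle conjugacy, studied for flows on $\cO_2$ by Neagu \cite{Neagu}, is not addressed here, and neither is the case $n=\infty$.

\end{document}
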